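\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Two classes of unbounded Hankel operators]{An elementary spectral analysis of two classes of unbounded Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yafaev proved that the Hankel operator with kernel $P(\ln(t+s))(t+s)^{-1}$, where $P$ is a real polynomial of degree $K\geq1$, is essentially self-adjoint and is unitarily equivalent to a degenerate differential operator. Its essential spectrum is a line for odd $K$ and a half-line for even $K$, and its positivity is decided by an explicit polynomial. We give a short self-contained proof of this theorem. Self-adjointness is deduced from an unweighted estimate on a unit interval, and the spectrum is detected by plane waves cut off to an interval of fixed length. We also obtain Yafaev's eigenvalue asymptotics for kernels supported at one point from an orthogonal sum of $2\times2$ matrices.
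\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
The Hankel operator with kernel $h$ acts in $L^2(\R_+)$ by the formula
\begin{equation}\label{H}
(Hf)(t)=\int_0^\infty h(t+s)f(s)\,ds;
\end{equation}
see \cite{Pe} for the general theory. The model example $h(t)=t^{-1}$ was diagonalized by Carleman \cite{Ca}. In \cite{Y2}, Yafaev studied the unbounded operators with kernels
\begin{equation}\label{log}
h(t)=P(\ln t)\,t^{-1},\qquad P(x)=\sum_{k=0}^Kp_kx^k,\quad p_k\in\R,\quad p_K\neq0,\quad K\geq1.
\end{equation}
He proved that they are essentially self-adjoint and that $H=F^*AF$. Here $F$ is the Mellin transform multiplied by a phase factor, and
\begin{equation}\label{A}
A=vQ(D)v,\qquad D=i\,d/d\xi,
\end{equation}
acts in $L^2(\R)$. The polynomial $Q$ has the same leading term as $P$, and
\begin{equation}\label{v}
v(\xi)=|\Gamma(1/2+i\xi)|=\big(\pi/\cosh(\pi\xi)\big)^{1/2}.
\end{equation}
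He deduced that $\Ker H=\{0\}$, that $\spec(H)=\R$ for odd $K$, and that $\spec_{\rm ess}(H)=[0,\infty)$ for even $K$ and $p_K>0$. In the last case $H\geq0$ if $Q\geq0$, and otherwise $H$ has infinitely many negative eigenvalues. Our purpose is to give a simpler proof of these results. They are stated in full as Theorems~\ref{Hsa} and~\ref{main}.

The formal identity $H=F^*AF$ is by now easy. It follows from the factorization of $H$ through the Laplace transform, developed by Yafaev in \cite{Y3} (see also \cite{Y5}) and going back, for positive operators, to Widom \cite{Wi}. We use that argument. The work lies in the analysis of $A$, whose leading coefficient decays exponentially.

In \cite{Y2}, self-adjointness of $A$ rests on weighted bounds for $(D-z)^{-1}$ and on a partial fraction expansion of $(Q(D)-z)^{-1}$. The spectrum is found with trial functions of WKB type on growing intervals, under additional conditions on $v$ and its derivatives. A second approach \cite{Y4} reduces $A$ to a nondegenerate operator by a Liouville transformation. It gives much more, including the absolutely continuous spectrum, but all coefficients of the new operator have to be estimated. Self-adjointness of $H$ also follows from a general theorem of Pushnitski and Treil \cite[Theorem~2.3]{PT} on kernels square integrable at infinity. None of these results is used below.

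Our proof rests on the fact that on an interval of fixed length $v$ is comparable with a constant, however small that constant is. For self-adjointness it therefore suffices to multiply one unweighted estimate on a unit interval by this constant. To put a point $\lambda$ into the spectrum, we choose $\xi_0$ with $v(\xi_0)$ small, solve the algebraic equation
\[
v(\xi_0)^2Q(x_0)=\lambda,
\]
and cut off the plane wave $e^{-ix_0\xi}$ near $\xi_0$. Freezing coefficients is a classical device, and the second step is an elementary instance of localization at infinity in phase space; compare \cite{Ge,Ma}. The weight is never differentiated. As a by-product, the additional conditions (4.1) and (4.2) of \cite{Y2} are replaced by their consequence $\inf v=0$.

\medskip

{\bf 1.2.}
The second class treated in \cite{Y2} consists of the kernels
\begin{equation}\label{delta}
h(t)=\sum_{k=0}^Kh_k\delta^{(k)}(t-t_0),\qquad t_0>0,\quad h_k\in\R,\quad h_K\neq0,\quad K\geq1.
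\end{equation}
Now the nonzero spectrum is discrete, and the eigenvalues behave as $\pm|h_K|(2\pi n/t_0)^K$. To prove this, Yafaev cuts $(0,t_0)$ in two, imposes boundary conditions depending on the parity of $K$, and applies the Weyl asymptotic formula to an operator of order $2K$. We keep his idea of changing finitely many boundary conditions, but take periodic conditions on the whole interval. The comparison operator then has explicit eigenvalues, so the Weyl formula is not needed. The result is Theorem~\ref{second}.

\medskip

{\bf 1.3.}
We write $\la x\ra=1+|x|$ and use the unitary operators
\begin{gather*}
(\Phi w)(\xi)=(2\pi)^{-1/2}\int_\R w(x)e^{-ix\xi}dx,\qquad (Uf)(x)=e^{x/2}f(e^x),\\
(Ff)(\xi)=\frac{\Gamma(1/2+i\xi)}{|\Gamma(1/2+i\xi)|}\,(\Phi Uf)(\xi).
\end{gather*}
Thus $\Phi U$ is the Mellin transform. Functions are identified with multiplication operators, so that $Q(D)=\Phi Q\Phi^*$. For an interval $I$, the norm of $L^2(I)$ is $\|\cdot\|_I$, and ${\sf H}^K(I)$ is the Sobolev space. The letter $C$ stands for constants that may change from one occurrence to the next.

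From operator theory we need the spectral theorem and Weyl's theorem that a compact self-adjoint perturbation preserves the essential spectrum \cite{BS}. From differential equations we need variation of constants. Let $L$ be an ordinary differential operator of order $K\geq1$ with constant coefficients. The distributional solutions of $Lu=0$ on an interval are smooth and form a space of dimension $K$. Let $E$ be the solution whose derivatives of orders less than $K-1$ vanish at $0$, while $E^{(K-1)}(0)$ is the reciprocal of the leading coefficient of $L$. Then
\begin{equation}\label{V}
(Vw)(t)=\int_0^tE(t-s)w(s)\,ds
\end{equation}
defines a bounded operator $V:L^2(0,a)\to{\sf H}^K(0,a)$ for $0<a<\infty$, and $u=Vw$ is the only solution of $Lu=w$ with
\begin{equation}\label{bc}
u(0)=\dots=u^{(K-1)}(0)=0.
\end{equation}

Section~2 links $H$ with $A$. Self-adjointness is proved in Section~3 and the spectral results in Section~4. Section~5, on kernels \eqref{delta}, can be read separately. Numbered references to \cite{Y2} are to its arXiv version.

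\section{Hankel operators and convolutions}

{\bf 2.1.}
Let $h$ be given by \eqref{log}. Put $\omega(z)=1/\Gamma(1-z)$. A power series in $d/dx$ acts on a polynomial as a finite sum, so we may define $Q=\omega(d/dx)P$. Explicitly,
\begin{equation}\label{Q}
Q(x)=\sum_{k=0}^Kq_kx^k,\qquad q_k=\sum_{\ell=k}^K\binom{\ell}{k}\omega^{(\ell-k)}(0)\,p_\ell .
\end{equation}
In particular, $Q$ is real and $q_K=p_K$. Euler's integral $\Gamma(1-z)=\int_0^\infty e^{-z\ln r}e^{-r}dr$ and Taylor's formula give
\[
P(x)=\Gamma(1-d/dx)Q(x)=\int_0^\infty Q(x-\ln r)e^{-r}dr.
\]
Setting $x=\ln t$ and $r=\lambda t$, we obtain
\begin{equation}\label{lap}
h(t)=\int_0^\infty e^{-\lambda t}Q(-\ln\lambda)\,d\lambda .
\end{equation}

In logarithmic variables the Laplace transform is a convolution:
\[
(Wf)(x):=e^{-x/2}\int_0^\infty\exp(-te^{-x})f(t)\,dt=(\kappa*Uf)(x),
\]
where $\kappa(x)=e^{-x/2}\exp(-e^{-x})$. The function $\kappa$ is positive and decays at least exponentially at both infinities. The substitution $r=e^{-x}$ gives $\int_\R\kappa(x)e^{-ix\xi}dx=\Gamma(1/2+i\xi)$. Hence $W:L^2(\R_+)\to L^2(\R)$ is bounded and, with $v$ as in \eqref{v},
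\begin{equation}\label{W}
W=\Phi^*vF.
\end{equation}

\medskip

{\bf 2.2.}
Consider the sets
\[
\mathcal D=F^*C_0^\infty(\R),\qquad \mathcal L=\{f:\ \la\ln t\ra^Kf\in L^2(\R_+)\}.
\]
If $f\in\mathcal D$, then $Uf$ is a Schwartz function, so $\mathcal D\subset\mathcal L$. For $f\in\mathcal L$ we denote integral \eqref{H} by $H_0f$. It converges for every $t>0$ by the Schwarz inequality.

\begin{lemma}\label{id}
If $f\in\mathcal L$, then $H_0f\in L^2(\R_+)$ and $FH_0f=vQ(D)(vFf)$.
\end{lemma}

\begin{proof}
Since $\la x\ra\leq\la x-y\ra\la y\ra$, Young's inequality shows that
\[
\la x\ra^KW|f|\leq(\la x\ra^K\kappa)*(\la x\ra^K|Uf|)\in L^2(\R).
\]
Thus $\int_\R|Q|\,(W|f|)\,(W|f_1|)\,dx<\infty$ for every $f_1\in L^2(\R_+)$. This allows us to insert \eqref{lap}, with $\lambda=e^{-x}$, into the next integral and to apply Fubini's theorem:
\[
\int_0^\infty\!\!\int_0^\infty h(t+s)f(s)\overline{f_1(t)}\,ds\,dt=(QWf,Wf_1).
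\]
Therefore $H_0f=W^*QWf$, and \eqref{W} completes the proof.
\end{proof}

The same proof works for polynomials $P$ with complex coefficients.

\begin{remark}
We shall not need the identity of \cite{Y1} for arbitrary kernels, which is the starting point of \cite{Y2}, but it follows in the same way. Let $f_1,f_2\in\mathcal D$, let $w_j=Wf_j$, and let $\Omega(x)$ be the value of $\int_0^t\overline{f_1(s)}f_2(t-s)ds$ at $t=e^x$. The function $\Omega$ is bounded. Since the Laplace transform turns convolutions into products, $\bar w_1w_2=(e^{-x/2}\kappa)*\Omega$. Hence $\Gamma(1+i\xi)\Phi\Omega=\Phi(\bar w_1w_2)\in C_0^\infty(\R)$. Suppose that $\theta(x)=e^xh(e^x)$ belongs to the space dual to $\Phi^*C_0^\infty(\R)$, and define ${\sf s}$ in that space by $\Phi{\sf s}=\Gamma(1-i\xi)^{-1}\Phi\theta$. By Parseval's identity the Hankel form $\la\theta,\Omega\ra$ equals $\la{\sf s},\bar w_1w_2\ra$, the pairing being antilinear in the second argument. This means that $H=F^*v\,{\sf s}(D)\,vF$ as forms on $\mathcal D$.
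\end{remark}

\section{Degenerate differential operators}

{\bf 3.1.}
We now study \eqref{A} for any real polynomial $Q$ of degree $K\geq1$ and any weight of the following type.

\begin{assumption}\label{ass}
The function $v$ is positive and bounded, and for some $\rho>0$
\begin{equation}\label{slow}
v(\xi)\leq e^{\rho|\xi-\eta|}v(\eta),\qquad \xi,\eta\in\R.
\end{equation}
\end{assumption}

Such a function is continuous. Inequality \eqref{slow} follows from the condition $|v'|\leq\rho v$ imposed in \cite{Y2}, and function \eqref{v} satisfies that condition with $\rho=\pi/2$.

We define $A$ on all $g\in L^2(\R)$ such that the distribution $Q(D)(vg)$ is a function in $v^{-1}L^2(\R)$. Let $A_0$ be the restriction of $A$ to the dense set $v^{-1}C_0^\infty(\R)$.

\begin{theorem}\label{sa}
Under Assumption~\ref{ass}, the operator $A$ is self-adjoint and equals the closure of $A_0$.
\end{theorem}

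\begin{proof}
The equality $A_0^*g=g_*$ means that $(Q(D)\varphi,vg)=(\varphi,v^{-1}g_*)$ for all $\varphi\in C_0^\infty(\R)$. Thus $A_0^*=A$, and it remains to show that $A\subset\bar A_0$.

Let $I$ be an interval of length one. If $u$ and $Q(D)u$ belong to $L^2(I)$, then
\begin{equation}\label{loc}
\|u\|_{{\sf H}^K(I)}\leq C\big(\|Q(D)u\|_I+\|u\|_I\big),
\end{equation}
with $C$ independent of $I$. Indeed, after a translation $I=(0,1)$. Take operator \eqref{V} for $L=Q(D)$. The function $VQ(D)u$ is bounded in ${\sf H}^K(I)$ by $C\|Q(D)u\|_I$. The difference $u-VQ(D)u$ lies in the finite-dimensional kernel of $Q(D)$, where the norms of ${\sf H}^K(I)$ and $L^2(I)$ are equivalent.

Let $g\in\Dom A$ and $u=vg$. By \eqref{loc}, $u\in{\sf H}^K_{\rm loc}(\R)$. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $\chi_n(\xi)=\chi(|\xi|-n)$. The function
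\[
r_n=A(\chi_ng)-\chi_nAg=v\,[Q(D),\chi_n]u
\]
vanishes outside the two unit intervals where $n\leq|\xi|\leq n+1$. If $I$ is either of them, then Leibniz' rule, \eqref{loc} and \eqref{slow} give
\[
\|r_n\|_I\leq C\Big(\sup_Iv\Big)\big(\|Q(D)u\|_I+\|u\|_I\big)\leq C\big(\|Ag\|_I+\|v^2g\|_I\big).
\]
The right-hand side tends to zero as $n\to\infty$. Hence $\chi_ng\to g$ in the graph norm of $A$. Finally, mollifying $\chi_nu$, we approximate it in ${\sf H}^K(\R)$ by smooth functions supported in a fixed compact set. Therefore $\chi_ng\in\Dom\bar A_0$, and so $g\in\Dom\bar A_0$.
\end{proof}

\medskip

{\bf 3.2.}
For weight \eqref{v} we have $\Dom A_0=C_0^\infty(\R)=F\mathcal D$. Lemma~\ref{id} therefore says that $A_0\subset FH_0F^*\subset A$. Taking closures, we arrive at the first part of Yafaev's theorem \cite[Theorems~3.2 and~3.14]{Y2}.

\begin{theorem}\label{Hsa}
Let $h$, $v$ and $Q$ be given by \eqref{log}, \eqref{v} and \eqref{Q}. Operator \eqref{H} is essentially self-adjoint on every linear set between $\mathcal D$ and $\mathcal L$. Its closure is $H=F^*AF$, with domain $F^*\Dom A$.
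\end{theorem}

One such set is the initial domain used in \cite{Y2}. It consists of the functions satisfying $|f(t)|\leq Ct^{-1/2}\la\ln t\ra^{-n}$ for some $n>K+1$.

\section{Spectral properties}

{\bf 4.1.}
We begin with the points that must belong to the spectrum.

\begin{theorem}\label{wave}
Let Assumption~\ref{ass} hold, and let $\inf v=0$. Then $\spec(A)=\R$ for odd $K$, and $[0,\infty)\subset\spec(A)$ for even $K$ and $q_K>0$.
\end{theorem}

\begin{proof}
Since the spectrum is closed, it suffices to treat real $\lambda\neq0$, with $\lambda>0$ if $K$ is even. Choose points $\xi_n$ such that $v_n:=v(\xi_n)\to0$. For large $n$ the equation
\[
v_n^2Q(x_n)=\lambda
\]
has a real solution $x_n$, and $|x_n|\to\infty$. Fix $\varepsilon>0$ and $\varphi\in C_0^\infty(-\varepsilon,\varepsilon)$ with $\|\varphi\|=1$. Put
\[
u_n(\xi)=e^{-ix_n\xi}\varphi(\xi-\xi_n),\qquad g_n=v^{-1}u_n.
\]
Since $Q(D)e^{-ix_n\xi}=e^{-ix_n\xi}Q(x_n+D)$ as operators, Taylor's formula gives
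\[
\|v_n^2Q(D)u_n-\lambda u_n\|\leq|\lambda|\sum_{k=1}^K\frac{|Q^{(k)}(x_n)|}{k!\,|Q(x_n)|}\,\|D^k\varphi\|\to0.
\]
Let $m=e^{2\rho\varepsilon}$. By \eqref{slow}, $m^{-1}\leq v^2/v_n^2\leq m$ on the support of $u_n$. Hence
\begin{align*}
\dist(\lambda,\spec(A))\leq\frac{\|(A-\lambda)g_n\|}{\|g_n\|}&\leq m\,\|v^2Q(D)u_n-\lambda u_n\|\\
&\leq m(m-1)|\lambda|+o(1).
\end{align*}
Letting $n\to\infty$ and then $\varepsilon\to0$, we get $\lambda\in\spec(A)$.
\end{proof}

\medskip

{\bf 4.2.}
The negative spectrum can be read off from the formula
\begin{equation}\label{form}
(Ag,g)=(Q(D)u,u)=\int_\R Q(x)|(\Phi^*u)(x)|^2dx,\qquad u=vg\in C_0^\infty(\R).
\end{equation}

\begin{theorem}\label{neg}
Let Assumption~\ref{ass} hold, let $K$ be even, and let $q_K>0$. Then $A$ is bounded below. If $Q\geq0$, then $A\geq0$. Otherwise the spectral subspace of $A$ for $(-\infty,0)$ has infinite dimension. If $v(\xi)\to0$ as $|\xi|\to\infty$, then $\spec_{\rm ess}(A)=[0,\infty)$.
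\end{theorem}

\begin{proof}
The function $Q_-=\max\{-Q,0\}$ is bounded and compactly supported. Let $B=Q_-^{1/2}\Phi^*v$. By \eqref{form} and Theorem~\ref{sa},
\[
A+B^*B\geq0.
\]
So $A$ is bounded below, and $A\geq0$ if $Q\geq0$. The integral kernel of $B$ is $(2\pi)^{-1/2}Q_-(x)^{1/2}e^{ix\xi}v(\xi)$. It is square integrable if $v\in L^2(\R)$, which is the case for \eqref{v}. For any $v$ tending to zero, truncating $v$ shows that $B$ is a norm limit of Hilbert--Schmidt operators and hence is compact. Weyl's theorem gives $\spec_{\rm ess}(A)\subset[0,\infty)$, and Theorem~\ref{wave} gives the opposite inclusion.

Now let $Q<0$ on an open interval $\Delta$. For any $N$, take linearly independent functions $u_1,\dots,u_N\in\Phi C_0^\infty(\Delta)$. The matrix with entries $(Q(D)u_j,u_k)$ is negative definite. It stays so when the $u_j$ are replaced by functions $\tilde u_j\in C_0^\infty(\R)$ close enough to them in ${\sf H}^K(\R)$. By \eqref{form}, the form of $A$ is negative definite on the $N$-dimensional span of the functions $v^{-1}\tilde u_j$. The negative spectral subspace therefore has dimension at least $N$.
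\end{proof}

The last paragraph follows \cite{Y2}, except for the passage from $u_j$ to $\tilde u_j$. This step is needed because $v^{-1}u_j\notin L^2(\R)$ for weight \eqref{v}.

\medskip

{\bf 4.3.}
It remains to consider the point zero and the case $K=1$. For $K=1$ we use the substitution from \cite{Y2},
\begin{equation}\label{T}
(Tg)(\xi)=v(\xi)^{-1}e^{iq_0\xi/q_1}g(y(\xi)),\qquad y(\xi)=\int_0^\xi v(\eta)^{-2}d\eta.
\end{equation}

\begin{proposition}\label{rest}
Under Assumption~\ref{ass}, $\Ker A=\{0\}$. If $K=1$, then $T$ is unitary and $A=q_1TDT^*$.
\end{proposition}

\begin{proof}
If $Ag=0$, then $u=vg\in L^2(\R)$ satisfies $Q(D)u=0$. Hence $Q\Phi^*u=0$, so $u=0$ and $g=0$.

Since $v$ is bounded, $y$ is a $C^1$ diffeomorphism of $\R$ onto itself, and so $T$ is unitary. The chain rule gives $ATg=q_1TDg$ for $g\in{\sf H}^1(\R)$. Thus $q_1TDT^*\subset A$. Both operators are self-adjoint, so they are equal.
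\end{proof}

By Theorem~\ref{Hsa}, the three statements of this section carry over to Hankel operators. This proves the remaining part of Yafaev's theorem \cite[Theorems~3.6, 4.7 and~4.8]{Y2}.

\begin{theorem}\label{main}
Let $H$ be the self-adjoint Hankel operator with kernel \eqref{log}, and let $Q$ be polynomial \eqref{Q}.

$1^0$ The kernel of $H$ is trivial.

$2^0$ For odd $K$, $\spec(H)=\R$. For $K=1$, $H=p_1F^*TDT^*F$ with $T$ given by \eqref{T}, so that the spectrum is simple and absolutely continuous.

$3^0$ For even $K$ and $p_K>0$, the operator $H$ is bounded below and $\spec_{\rm ess}(H)=[0,\infty)$. Moreover, $H\geq0$ if and only if $Q\geq0$ on $\R$. If $Q$ takes a negative value, then $H$ has infinitely many negative eigenvalues.
\end{theorem}

For example, if $K=2$, then $Q(x)=P(x-\gamma)-\pi^2p_2/6$, where $\gamma$ is Euler's constant. For $p_2>0$ the positivity condition becomes $p_1^2+2\pi^2p_2^2/3\leq4p_0p_2$.

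\section{Hankel operators with kernels supported at a point}

{\bf 5.1.}
Let $h$ be given by \eqref{delta}. Put
\[
p(z)=\sum_{k=0}^K(-1)^kh_kz^k,\qquad \partial=d/dt,\qquad (Rf)(t)=f(t_0-t).
\]
For $f\in C_0^\infty(\R_+)$, expression \eqref{H} equals $Rp(\partial)f$ on $(0,t_0)$ and vanishes on $(t_0,\infty)$. Let $G=Rp(\partial)$ act in $L^2(0,t_0)$ on the functions from ${\sf H}^K(0,t_0)$ that satisfy \eqref{bc}.

Take operator \eqref{V} for $L=p(\partial)$. Then $G$ is invertible and $G^{-1}=VR$, that is,
\[
(G^{-1}w)(t)=\int_{t_0-t}^{t_0}E(t+s-t_0)w(s)\,ds.
\]
This integral kernel is real, symmetric and bounded. So $G^{-1}$ is self-adjoint and compact. Consequently, $G$ is self-adjoint, its spectrum is discrete, and $\Ker G=\{0\}$.

The set $G^{-1}C_0^\infty(0,t_0)$ is a core for $G$. Its elements are smooth on $[0,t_0]$ and vanish near $0$, so each extends to a function in $C_0^\infty(\R_+)$. By adding an element of $C_0^\infty(t_0,\infty)$, we can make the extension approximate any given function in $L^2(t_0,\infty)$. Hence the closure of operator \eqref{H} from $C_0^\infty(\R_+)$ is $H=G\oplus0$.

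If $Gf=\lambda f$, then $p(\partial)f=\lambda Rf$. Since $p(-\partial)R=Rp(\partial)$, we get $p(-\partial)p(\partial)f=\lambda^2f$. This equation has order $2K$, and \eqref{bc} prescribes $K$ of its Cauchy data. Thus the multiplicity of $\lambda$ is at most $K$.

\medskip

{\bf 5.2.}
Let $\widetilde G=Rp(\partial)$ be defined on the functions $f\in{\sf H}^K(0,t_0)$ with $f^{(k)}(0)=f^{(k)}(t_0)$ for $0\leq k<K$. Put $\alpha=2\pi/t_0$ and $e_n(t)=e^{i\alpha nt}$, $n\in\mathbb Z$. The domain of $\widetilde G$ consists of the series $\sum c_ne_n$ with $\sum n^{2K}|c_n|^2<\infty$, and
\[
\widetilde Ge_n=p(i\alpha n)e_{-n}.
\]
Therefore $\widetilde G$ is the orthogonal sum of the number $h_0$ and the Hermitian matrices
\[
\begin{pmatrix}0&\overline{p(i\alpha n)}\\ p(i\alpha n)&0\end{pmatrix},\qquad n\geq1.
\]
It is self-adjoint, with eigenvalues $h_0$ and $\pm|p(i\alpha n)|$, $n\geq1$.

Let $N(\Lambda)$ and $\widetilde N(\Lambda)$ count the eigenvalues of $G$ and $\widetilde G$ in $(0,\Lambda)$ with multiplicities. By the spectral theorem, $N(\Lambda)$ is the largest dimension of a subspace of $\Dom G$ on which
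\[
\|(2G-\Lambda)f\|<\Lambda\|f\|,\qquad f\neq0,
\]
and likewise for $\widetilde N(\Lambda)$. The two operators agree on the functions with zero Cauchy data at both endpoints. These functions are singled out in either domain by $K$ linear conditions. Hence $|N(\Lambda)-\widetilde N(\Lambda)|\leq K$. Since $|p(i\alpha n)|^{1/K}=|h_K|^{1/K}\alpha n+O(1)$, it follows that
\[
N(\Lambda)=\alpha^{-1}(\Lambda/|h_K|)^{1/K}+O(1).
\]
The $n$th positive eigenvalue $\lambda_n^{+}$ of $G$ satisfies $N(\lambda_n^+)<n\leq N(\lambda_n^++0)$. Thus $(\lambda_n^+/|h_K|)^{1/K}=\alpha n+O(1)$. Replacing $h$ by $-h$ gives the same relation for the moduli of the negative eigenvalues. We have proved the following result \cite[Lemma~5.1 and Theorem~5.2]{Y2}.

\begin{theorem}\label{second}
The Hankel operator with kernel \eqref{delta} is essentially self-adjoint on $C_0^\infty(\R_+)$, and its closure $H$ satisfies $\Ker H=L^2(t_0,\infty)$. The nonzero spectrum of $H$ is formed by two infinite sequences of eigenvalues, $\lambda_n^+>0$ and $\lambda_n^-<0$, of multiplicities at most $K$. When they are ordered by increasing modulus and repeated according to multiplicity,
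\[
\lambda_n^\pm=\pm|h_K|\,(2\pi n/t_0)^K\big(1+O(n^{-1})\big),\qquad n\to\infty.
\]
The eigenfunctions vanish on $(t_0,\infty)$, solve $p(\partial)f=\lambda_n^\pm Rf$ on $(0,t_0)$, and satisfy \eqref{bc}.
\end{theorem}

\end{document}
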